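\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Length Spectra of Combinatorial Tori\\ by Repeated Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a weighted graph embedded on the torus, the minimum length of a closed walk in a given homotopy class is a polyhedral norm of that class. Delecroix, Ebbens, Lazarus and Yakovlev showed that its unit ball can be computed in $O(n^2\log\log n)$ time, where $n$ is the complexity of the graph, and that the first $k$ values of the length spectrum can then be listed in $O(k\log n)$ time.

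We give a short proof of these results, which also lowers the preprocessing time to $O(n^2)$. The algorithm repeats one step: cut the torus along a cycle, find a shortest path across the resulting annulus for suitably reduced weights, and close this path into the next cycle. The cycles are simple by construction, and the computed distances certify that the norm is linear between consecutive ones.
\end{abstract}

\section{Introduction}\label{sec:introduction}
Finding short curves with prescribed topology is a basic task in computational topology. For a weighted graph embedded on a surface, the best known instance is the search for a shortest non-contractible closed walk~\cite{EH,Kutz}. One can ask more generally for the minimum length in every free homotopy class. These minima form the \emph{marked length spectrum} when they are indexed by the classes, and the \emph{length spectrum} when they are merely sorted. Both notions come from Riemannian geometry, where the marked spectrum is known to determine a negatively curved surface~\cite{Otal}. For recent algorithms on graphs in higher genus, see~\cite{EL,DFL}.

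On the torus the free homotopy classes form the lattice $\mZ^2$. Schrijver~\cite{Schrijver} showed that the marked length spectrum of an unweighted graph is the restriction to this lattice of a polyhedral norm. Delecroix, Ebbens, Lazarus and Yakovlev~\cite{DELY} extended this to weighted graphs and made it algorithmic. Our aim is to give a simpler proof of their main results, with slightly better bounds.

Throughout, $G=(V,E)$ is a graph of complexity $n=|V|+|E|$, cellularly embedded on the torus, with positive edge weights $w$. We write $N(\alpha)$ for the minimum length of a closed walk in the class $\alpha$. The first result describes this function.

\begin{theorem}\label{thm:norm}
The function $N$ extends to a norm on $\mR^2$. The unit ball $B$ of this norm is a polygon with at most $4|V|+2$ extremal points, each of which is a multiple of an integer vector.
\end{theorem}

The bound in~\cite[Th.~1]{DELY} is $4|V|+5$. The next two results are algorithmic. As in~\cite{DELY}, we work in the RAM model, or in the real-RAM model when the weights are not integers.

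\begin{theorem}\label{thm:ball}
The polygon $B$ can be computed in $O(n^2)$ time. Afterwards, given a closed walk $c$ with $\ell$ edges, the minimum length of a closed walk freely homotopic to $c$ can be found in $O(\ell+\log n)$ time.
\end{theorem}

\begin{theorem}\label{thm:spectrum}
After $O(n^2)$ preprocessing time, one can list the first $k$ values of the length spectrum, together with their homotopy classes, in $O(k\log n)$ time for any $k$.
\end{theorem}

These are Theorems~2 and~3 of~\cite{DELY}, where the preprocessing takes $O(n^2\log\log n)$ time for weighted graphs and $O(n^2)$ time for unweighted ones. The algorithm there subdivides the plane recursively into sectors. To split a sector bounded by $\alpha$ and $\beta$, it finds a shortest cycle of class $\alpha+\beta$ with a planar minimum cut algorithm~\cite{INSW}. Most of the work consists in putting this cycle in a normal position and proving, by a case analysis in the universal cover, that it is simple and meets each of its two parents along a single path.

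We instead turn once around the origin, and we carry with the current cycle a cocycle certifying that it is shortest in its class. One single-source shortest path computation gives both the next cycle and the next certificate (Lemma~\ref{lem:step}). The new cycle consists of an arc of the old one and a path across the complementary annulus, so there is no case analysis to be made. We also need no separate proof that $N$ is a norm, since Theorem~\ref{thm:norm} can be read from the output.

Several ingredients have earlier sources. From~\cite{DELY} we keep the ideas of starting from a shortest non-trivial cycle, of decomposing the plane into unimodular cones, and of counting simple cycles through their intersection numbers, although no result of that paper is used. Reducing costs by a potential is classical~\cite{EK}. Turning distances into a cocycle is, in dual form, Hassin's method for planar flows~\cite{Hassin}, and the polytope of feasible classes on a surface was studied by Chambers, Erickson and Nayyeri~\cite{CEN}. The count modulo a prime in Lemma~\ref{lem:stop} is due to Agol~\cite{Agol}. The queues in Section~\ref{sec:spectrum} are those used by Orlin et al.~\cite{OMSW} for shortest paths with few distinct edge lengths.

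Finally, the comparison of spectra in~\cite{DELY} depends only on the decomposition into cones. We recall the argument, which now gives a quadratic test for marked spectra in the weighted case as well.

\begin{theorem}\label{thm:equality}
For two weighted toroidal graphs of complexity at most $n$, equality of the marked length spectra up to a homeomorphism can be decided in $O(n^2)$ time. If the graphs are unweighted, equality of the unmarked spectra can be decided in $O(n^3)$ time.
\end{theorem}

\paragraph*{Organization of the paper}
Section~\ref{sec:preliminaries} fixes the notation and states the standard tools that we use. The basic step is described in Section~\ref{sec:step}. We iterate it in Section~\ref{sec:ball} to prove Theorems~\ref{thm:norm} and~\ref{thm:ball}. Theorems~\ref{thm:spectrum} and~\ref{thm:equality} are deduced in Sections~\ref{sec:spectrum} and~\ref{sec:equality}.

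\section{Preliminaries}\label{sec:preliminaries}
The graph $G$ may have loops and multiple edges. Its embedding on the oriented torus $T$ is given by a rotation system. A \emph{dart} is an oriented edge, and $\bar e$ denotes the reverse of the dart $e$. A function on darts is extended to walks by summation, so that $w(c)$ is the length of the walk $c$. A \emph{simple cycle} is an oriented closed walk that traces a simple closed curve. See~\cite{Stillwell} for the elementary topology used below.

\paragraph*{Homology}
We identify the free homotopy classes of $T$ with the elements of $H_1(T;\mZ)\cong\mZ^2$, and we write $[c]$ for the class of a closed walk $c$. The walk is \emph{trivial} if $[c]=0$ and \emph{tight} if $w(c)=N([c])$. The length spectrum lists the values $N(\alpha)$, $\alpha\neq0$, in non-decreasing order and with multiplicity.

The algebraic intersection number $\pair{c}{c'}$ counts $+1$ when $c'$ crosses $c$ from right to left and $-1$ for the opposite crossings. It depends only on $[c]$ and $[c']$. Two classes with intersection number $1$ form a basis of $H_1(T;\mZ)$, and in such a basis $\pair{\cdot}{\cdot}$ is the determinant.

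\paragraph*{Cocycles}
A \emph{cocycle} is a real function $\omega$ on darts that satisfies $\omega(\bar e)=-\omega(e)$ and sums to zero around every face. Its value on a closed walk depends only on the class of the walk. It thus defines a linear form on $H_1(T;\mR)\cong\mR^2$, also denoted by $\omega$. We call $\omega$ \emph{feasible} if $\omega(e)\le w(e)$ for every dart $e$. In that case $-\omega$ is feasible too, and summing along a tight walk gives
\begin{equation}\label{eq:lower}
\omega(\alpha)\le N(\alpha)\qquad\text{for all }\alpha\in H_1(T;\mZ).
\end{equation}

Let $c$ be a simple cycle, and draw a parallel copy of $c$ just to its left. Let $\kappa_c(e)$ be the signed number of crossings of the dart $e$ with this copy. That is, count $+1$ if $e$ leaves $c$ on its left side, and add $-1$ if $e$ reaches $c$ from its left side. Then $\kappa_c$ is a cocycle with values in $\{-1,0,1\}$, and $\kappa_c(c')=\pair{c}{c'}$ for every closed walk $c'$. As a simple cycle has at most $|V|$ darts,
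\begin{equation}\label{eq:intersection}
|\pair{c}{c'}|\le |V|\qquad\text{for all simple cycles }c,c'.
\end{equation}

\paragraph*{Cutting and closing}
Cutting $T$ along a non-trivial simple cycle $c$ produces an annulus, and turns $G$ into a connected planar graph $G_c$ with the same faces. The annulus is bounded by two copies of $c$. We denote by $c^-$ the copy to which the edges on the left of $c$ remain attached, and by $c^+$ the other one. Darts of $G_c$ inherit their weights and cocycle values from $G$.

Consider a path of $G_c$ from $c^-$ to $c^+$ with no repeated vertex. Keep the part between its last vertex on $c^-$ and the first subsequent vertex on $c^+$. Back in $G$, this part leaves $c$ to the left at a vertex $u$, returns to $c$ from the right at a vertex $v$, and avoids $c$ in between. Append to it the arc of $c$ from $v$ to $u$, followed in the direction of $c$ and empty if $u=v$. We call the result $c'$ the \emph{closing} of the path. It is a simple cycle, it shares a vertex with $c$, and $\pair{c}{c'}=\kappa_c(c')=1$. Cutting and closing take $O(n)$ time.

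\paragraph*{Standard tools}
We use Bertrand's postulate, which provides a prime $p$ with $|V|<p\le 2|V|$, and three algorithms.
\begin{itemize}
\item[(A)] A shortest non-trivial closed walk of $G$ can be found in $O(n\log n)$ time~\cite{Kutz}. It is a simple cycle, since at a repeated vertex it would split into two shorter closed walks, one of them non-trivial.
\item[(B)] In a directed graph of size $O(n)$ with real costs and no closed walk of negative cost, the Bellman--Ford algorithm finds the distances from one vertex in $O(n^2)$ time.
\item[(C)] If the directed graph is planar and the costs are non-negative, these distances can be found in $O(n)$ time~\cite{HKRS}.
\end{itemize}

\section{From one tight cycle to the next}\label{sec:step}
By~\eqref{eq:lower}, a feasible cocycle $\omega$ with $\omega(c)=w(c)$ certifies that $c$ is tight. The following lemma produces a cocycle that certifies two crossing cycles at once.

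\begin{lemma}\label{lem:step}
Let $c$ be a non-trivial simple cycle and let $\omega$ be a cocycle with $\omega(c)=w(c)$. Give each dart $e$ of $G_c$ the cost $w(e)-\omega(e)$, and assume that no closed walk of $G_c$ has negative cost. Given the distances in $G_c$ from a vertex $s$ of $c^-$ for these costs, one can compute in $O(n)$ time a feasible cocycle $\omega'$ and a simple cycle $c'$ sharing a vertex with $c$ such that
\[
\pair{c}{c'}=1,\qquad \omega'(c)=w(c),\qquad \omega'(c')=w(c').
\]
\end{lemma}
\begin{proof}
Let $d(v)$ be the distance from $s$ to $v$. For a dart $e$ of $G_c$ from $u$ to $v$, put
\[
\omega'(e):=\omega(e)+d(v)-d(u).
\]
Then $\omega'(\bar e)=-\omega'(e)$. The inequality $d(v)\le d(u)+w(e)-\omega(e)$ says that $\omega'(e)\le w(e)$, and equality holds along every shortest path from $s$.

The terms in $d$ cancel along any closed walk of $G_c$. Hence $\omega'$ sums to zero around every face, and $\omega'(c^-)=\omega'(c^+)=\omega(c)=w(c)$. Since $\omega'\le w$ on each dart, this forces $\omega'=w$ on all the darts of $c^-$ and of $c^+$. In particular the two copies of a dart of $c$ receive the same value. So $\omega'$ is well defined on $G$, where it is a feasible cocycle equal to $w$ on the darts of $c$.

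A graph search from $s$ among the darts with $\omega'=w$ finds a path to $c^+$, because shortest paths use only such darts. Let $c'$ be the closing of this path. Every dart of $c'$ lies on the path or on $c$, so $\omega'(c')=w(c')$.
\end{proof}

\section{Computing the unit ball}\label{sec:ball}
Algorithm~\ref{alg:turn} repeats this step until the cycles have made half a turn in $H_1(T;\mR)$. We write $\alpha_i:=[c_i]$ and $\lambda_i:=w(c_i)$.

\begin{algorithm}[ht]
\caption{Half a turn around the unit ball}\label{alg:turn}
\begin{algorithmic}[1]
\STATE $c_0:=$ a shortest non-trivial closed walk
\STATE $b:=$ the closing of any path from $c_0^-$ to $c_0^+$ in $G_{c_0}$
\STATE $\omega_0:=-w(c_0)\,\kappa_b$ and $i:=0$
\REPEAT
\STATE Compute the distances in $G_{c_i}$ from a vertex of $c_i^-$ for the costs $w-\omega_i$ \label{line:distances}
\STATE Apply Lemma~\ref{lem:step} to $(c_i,\omega_i)$ to obtain $(c_{i+1},\omega_{i+1})$
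\STATE $i:=i+1$
\UNTIL{$\pair{c_0}{c_i}\le 0$}
\STATE $m:=i$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:valid}
Every pair $(c_i,\omega_i)$ satisfies the hypotheses of Lemma~\ref{lem:step}. For $i\ge1$ the costs $w-\omega_i$ are non-negative.
\end{lemma}
\begin{proof}
For $i\geq1$ both assertions follow from the conclusion of Lemma~\ref{lem:step}. For $i=0$ we have $\omega_0(c_0)=-\lambda_0\pair{b}{c_0}=\lambda_0$. Suppose that $G_{c_0}$ has a closed walk of negative cost, and choose one, $q$, with the fewest darts. Then $q$ has no repeated vertex, so it is an edge traversed back and forth or a simple closed curve in the annulus. Its class in $T$ is therefore $0$ or $\pm\alpha_0$. In the first case its cost is $w(q)>0$. In the second case its cost is at least $w(q)-\lambda_0$, which is non-negative by the choice of $c_0$. This is a contradiction.
\end{proof}

From now on we identify $H_1(T;\mZ)$ with $\mZ^2$ through the basis $(\alpha_0,[b])$. Thus $\alpha_0=(1,0)$, and a closed walk $c$ has coordinates
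\begin{equation}\label{eq:coordinates}
[c]=\bigl(-\kappa_b(c),\ \kappa_{c_0}(c)\bigr).
\end{equation}

\begin{lemma}\label{lem:stop}
Algorithm~\ref{alg:turn} stops after $m\le 2|V|+1$ iterations. The polar angles of $\alpha_0,\dots,\alpha_m$ increase strictly from $0$ to $\pi$, and $\alpha_m=-\alpha_0$, $\lambda_m=\lambda_0$.
\end{lemma}
\begin{proof}
Suppose that the stopping test fails for $c_1,\dots,c_j$. (It always fails for $c_1$.) Then $\alpha_1,\dots,\alpha_j$ lie in the open upper half-plane. Since $\pair{\alpha_i}{\alpha_{i+1}}=1$, the angles of $\alpha_0,\dots,\alpha_j$ increase strictly within $[0,\pi)$. Let $p$ be a prime with $|V|<p\le2|V|$. By~\eqref{eq:intersection},
\[
0<\pair{\alpha_i}{\alpha_{i'}}<p\qquad\text{for }0\le i<i'\le j.
\]
Reduced modulo $p$, the vectors $\alpha_0,\dots,\alpha_j$ therefore span distinct lines of $\mF_p^2$. There are $p+1$ such lines, so $j\le p$. Hence the algorithm stops with $m\le p+1\le 2|V|+1$.

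Now write $-\alpha_0=x\alpha_{m-1}+y\alpha_m$ with $x,y\in\mZ$. We have $x=-\pair{\alpha_0}{\alpha_m}\ge0$ and $y=\pair{\alpha_0}{\alpha_{m-1}}\geq 1$. Inequality~\eqref{eq:lower} for $\omega_m$ and the minimality of $\lambda_0$ give
\[
\lambda_0=N(-\alpha_0)\ \ge\ \omega_m(-\alpha_0)=x\lambda_{m-1}+y\lambda_m\ \ge\ (x+y)\lambda_0 .
\]
It follows that $x=0$, $y=1$ and $\lambda_m=\lambda_0$.
\end{proof}

We complete the turn by symmetry. For $0\le i<m$, put $\alpha_{i+m}:=-\alpha_i$ and $\lambda_{i+m}:=\lambda_i$, and define linear forms $f_i:=\omega_{i+1}$ and $f_{i+m}:=-\omega_{i+1}$. Indices are now read modulo $2m$.

\begin{proposition}\label{prop:cones}
Every non-zero class can be written in exactly one way as $x\alpha_i+y\alpha_{i+1}$ with $i\in\mZ/2m\mZ$ and integers $x\ge1$, $y\ge0$. Moreover, for every $i$ and all integers $x,y\ge0$,
\begin{equation}\label{eq:linear}
N(x\alpha_i+y\alpha_{i+1})=x\lambda_i+y\lambda_{i+1}=f_i(x\alpha_i+y\alpha_{i+1}).
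\end{equation}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:stop} the vectors $\alpha_i$ turn exactly once around the origin, and any two consecutive ones form a basis of $\mZ^2$. This gives the first assertion.

For~\eqref{eq:linear} we may assume $0\le i<m$, since reversing walks shows that $N$ is even. The second equality holds because $\omega_{i+1}$ agrees with $w$ on both $c_i$ and $c_{i+1}$. By~\eqref{eq:lower} it gives $N(x\alpha_i+y\alpha_{i+1})\ge x\lambda_i+y\lambda_{i+1}$. This bound is attained by starting at a common vertex of the two cycles and going $x$ times around $c_i$, then $y$ times around $c_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
By~\eqref{eq:lower} and Proposition~\ref{prop:cones}, $N$ coincides on $\mZ^2$ with $\max_j f_j$. This maximum is a convex, even and positively homogeneous function on $\mR^2$. It equals $f_i$ on the real cone spanned by $\alpha_i$ and $\alpha_{i+1}$, because $f_j\le N=f_i$ at both generators. In particular it is positive away from the origin, so it is a norm. Its unit ball meets that cone in the triangle with corners $0$, $\alpha_i/\lambda_i$ and $\alpha_{i+1}/\lambda_{i+1}$. Thus $B$ is a polygon whose extremal points are among the $2m\le4|V|+2$ points $\alpha_i/\lambda_i$.
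\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
We find $c_0$ by (A). By Lemma~\ref{lem:valid}, Line~\ref{line:distances} can be executed by (B) in $O(n^2)$ time in the first iteration, and by (C) in $O(n)$ time in every later one. The rest of an iteration takes $O(n)$ time, including the computation of $\lambda_i$ and of $\alpha_i$ by~\eqref{eq:coordinates}. There are $O(n)$ iterations by Lemma~\ref{lem:stop}, so the total is $O(n^2)$. The points $\alpha_i/\lambda_i$ are obtained in their cyclic order along the boundary of $B$. The extremal points are those that are not aligned with their two neighbours.

Given a closed walk with $\ell$ edges, we compute its class by~\eqref{eq:coordinates} in $O(\ell)$ time. We locate the cone containing this class by binary search among the $\alpha_i$ in $O(\log n)$ time, and we evaluate~\eqref{eq:linear}.
\end{proof}

\begin{remark}
The tools (A) and (C) serve only to save a logarithmic factor. With Dijkstra's algorithm in place of (C), and one shortest path tree per vertex~\cite{EH} in place of (A), the running time is $O(n^2\log n)$. If $G$ is unweighted, the cocycles are integral and the costs $w-\omega_i$ lie in $\{0,1,2\}$ for $i\ge1$. Breadth-first search then replaces Dijkstra's algorithm, and the bound $O(n^2)$ needs neither tool.
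\end{remark}

\section{Computing the length spectrum}\label{sec:spectrum}
Proposition~\ref{prop:cones} reduces the length spectrum to the numbers $x\lambda_i+y\lambda_{i+1}$. It remains to produce them in sorted order.

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
We run Algorithm~\ref{alg:turn} and represent each non-zero class by its triple $(i,x,y)$ from Proposition~\ref{prop:cones}. We arrange the classes in a tree with root $0$. The children of the root are the classes $\alpha_i=(i,1,0)$. The children of $(i,x,y)$ are $(i,x,y+1)$ and, if $y=0$, also $(i,x+1,0)$. Every class occurs exactly once in this tree. Every child is obtained from its parent by adding some $\alpha_j$, and by~\eqref{eq:linear} this increases the norm by exactly $\lambda_j$.

We keep a first-in first-out queue $Q_j$ for each of the $2m$ indices $j$. To \emph{visit} a class is to append each of its children to the queue $Q_j$ of the vector $\alpha_j$ that was added. The root is visited during the preprocessing. We then repeat the following $k$ times: among the heads of the queues, remove one of minimum norm, output it with its norm, and visit it.

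We claim that each visited class has minimum norm among the classes not visited before it. Assume that this has been true so far. The visits then occurred in non-decreasing order of norm. The queue $Q_j$ has received some of these norms, in the same order and all increased by $\lambda_j$, so it is sorted. Every unvisited class is in a queue or descends from a class in a queue, and norms increase from parent to child. Hence a smallest head has minimum norm among all unvisited classes, which proves the claim.

We store the heads of the non-empty queues in a binary heap of size at most $2m=O(n)$, built during the preprocessing. Each repetition changes at most three queues, and thus takes $O(\log n)$ time.
\end{proof}

\section{Deciding equality of length spectra}\label{sec:equality}
The arguments of this section are adapted from~\cite[Sec.~7]{DELY}. Primes refer to the second graph.

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
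The isomorphisms between the homology groups of two tori are exactly the maps induced by homeomorphisms. The marked spectra therefore agree if and only if $MB=B'$ for some $M\in\operatorname{GL}_2(\mZ)$. Fix two consecutive extremal points of $B$. Such an $M$ sends the primitive integer vectors in their directions to those of two consecutive extremal points of $B'$, and it is determined by these images. This leaves $O(n)$ candidates for $M$, each of which can be checked in $O(n)$ time.

Suppose now that the graphs are unweighted, so that the $\lambda_i$ are integers between $1$ and $|V|$. By Proposition~\ref{prop:cones}, the length spectrum is encoded by the power series
\[
F(z):=\sum_{\alpha\ne0}z^{N(\alpha)}=\sum_{i\in\mZ/2m\mZ}\frac{z^{\lambda_i}}{(1-z^{\lambda_i})(1-z^{\lambda_{i+1}})}.
\]
Put $R:=\prod_i(1-z^{\lambda_i})$ and $D:=\deg R+\deg R'=O(n^2)$. Then $(F-F')RR'$ is a polynomial of degree at most $D$, so $F=F'$ if and only if the two series agree up to degree $D$. Dividing a series by $1-z^{\lambda}$ amounts to taking running sums with step $\lambda$. Each of the $O(n)$ summands can thus be expanded up to degree $D$ in $O(D)$ time, for a total of $O(n^3)$.
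\end{proof}

\end{document}
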